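\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tn}{\|\phi\|_T}

\begin{document}

\title[The Thurston norm and an Euler characteristic count]
{The Thurston norm, twisted Alexander polynomials and an Euler characteristic count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Thurston norm, twisted Alexander polynomials, Reidemeister torsion, infinite cyclic covers}

\begin{abstract}
A theorem of Friedl and Kim bounds the Thurston norm of a 3--manifold from below by the degree of a twisted Reidemeister torsion. We give a short elementary proof of this theorem in its full generality. A norm minimizing surface determines an exhaustion of the infinite cyclic cover by compact pieces, each with the Euler characteristic of the surface, and the bound follows on passing to the limit. The argument applies to every local system of finite rank on the cover, whether or not it comes from the 3--manifold.
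\end{abstract}
\maketitle

%===========================================
\section{Introduction}

\subsection{Definitions and history}
Let $M$ be a compact, connected, oriented 3--manifold with empty or toroidal boundary, and let $\phi$ be a non--zero element of $H^1(M;\Z)=\operatorname{Hom}(\pi_1(M),\Z)$. For a compact surface $S$ let $\chi_-(S)$ be the sum of $\max\{-\chi(S'),0\}$ over the components $S'$ of $S$. The \emph{Thurston norm} $\tn$ is the least value of $\chi_-(S)$ among the properly embedded oriented surfaces $S\subset M$ dual to $\phi$ \cite{Th86}.

The degree of the Alexander polynomial of a knot is at most twice the genus. McMullen \cite{Mc02} extended this to a bound on the Thurston norm, and Cochran \cite{Co04}, Harvey \cite{Ha05} and Turaev \cite{Tu02} found non--commutative versions. Friedl and Kim \cite{FK06} proved the corresponding bound for the twisted Alexander polynomials of an arbitrary linear representation. Their theorem is the subject of this note.

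\subsection{Twisted Alexander polynomials and Reidemeister torsion}
Let $\F$ be a field and put $\Lambda=\F[t^{\pm1}]$. A finitely generated $\Lambda$--module is a finite direct sum of cyclic modules $\Lambda/(p_j)$, where $p_j=0$ is allowed. Its \emph{order} is $\prod_j p_j$, which is determined up to a unit. The \emph{degree} of a non--zero Laurent polynomial is the difference between its highest and lowest exponents, and $\deg(p/q)=\deg p-\deg q$.

Given a representation $\alpha\colon\pi_1(M)\to\GL(\F,k)$, let $g\in\pi_1(M)$ act on $\Lambda^k$ by $t^{\phi(g)}\alpha(g)$. Following \cite{KL99}, the \emph{twisted Alexander polynomial} $\Delta_i^\alpha$ is the order of $H_i(M;\Lambda^k)$. If all $\Delta^\alpha_i$ are non--zero, then the Reidemeister torsion $\tau(M,\phi,\alpha)\in\F(t)$ is defined, and up to a unit of $\Lambda$ it is given by
\begin{equation}\label{eq:tau}
\tau(M,\phi,\alpha)=\frac{\Delta_1^\alpha\,\Delta_3^\alpha}{\Delta_0^\alpha\,\Delta_2^\alpha}
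\end{equation}
(see \cite[Theorem~4.7]{Tu01} or \cite[Theorem~3.4]{KL99}). This formula serves only to translate between the two forms of the bound below, and the reader may take it as the definition of $\tau$.

\subsection{Lower bounds on the Thurston norm}
The result we reprove is \cite[Theorem~1.1]{FK06}.

\begin{theorem}[Friedl--Kim]\label{thm:FK}
Let $M$ be a compact, connected, oriented 3--manifold with empty or toroidal boundary, let $\phi\in H^1(M;\Z)$ be non--zero, and let $\alpha\colon\pi_1(M)\to\GL(\F,k)$ be a representation. If $\Delta_1^\alpha\neq0$, then $\Delta_0^\alpha\neq0$, $\Delta_2^\alpha\neq0$, $\Delta_3^\alpha=1$, and
\[
\tn\ \geq\ \frac1k\deg\tau(M,\phi,\alpha)
\ =\ \frac1k\big(\deg\Delta_1^\alpha-\deg\Delta_0^\alpha-\deg\Delta_2^\alpha\big).
\]
\end{theorem}

Let $X\to M$ be the infinite cyclic cover determined by $\phi$, that is, the pullback of $\R\to S^1$ under a map $M\to S^1$ representing $\phi$. It is disconnected when $\phi$ is not primitive, which makes no difference to the argument. The degrees in Theorem~\ref{thm:FK} are twisted Betti numbers of $X$, and we deduce the theorem from the following statement.

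\begin{theorem}\label{thm:cover}
Let $M$ and $\phi$ be as in Theorem~\ref{thm:FK}. Let $E$ be any local system of $k$--dimensional $\F$--vector spaces on $X$, and write $b_i(X)=\dim_\F H_i(X;E)\in\{0,1,\dots,\infty\}$. Then $b_0(X)<\infty$, $b_3(X)=0$, and
\[
b_1(X)\ \leq\ k\tn+b_0(X)+b_2(X).
\]
\end{theorem}

The idea is as follows. The lifts $S_j$ of a norm minimizing surface $S$ cut $X$ into blocks. Since $\chi(M)=0$, the compact piece $K_n$ between $S_{-n}$ and $S_n$ satisfies
\[
\chi(K_n)=\chi(S)\quad\text{for every }n.
\]
So the inequality of Theorem~\ref{thm:cover} holds with $K_n$ in place of $X$, by the Euler characteristic formula. If $S$ has no superfluous components, then the inequality survives as $n\to\infty$.

\subsection{Comparison with earlier proofs}
The proof in \cite{FK06} starts from Turaev's weighted surfaces with connected complement \cite[Lemma~1.2]{Tu02}. It sets up a Mayer--Vietoris sequence over $\Lambda$ and estimates the three polynomials in turn, using presentation matrices and twisted Poincar\'e duality. Friedl \cite{Fr14} later gave a shorter proof. It also starts from Turaev's surfaces, builds a CW--structure adapted to them, and computes the torsion from three determinants.

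The closest earlier argument is that of Agol and Dunfield \cite[Section~3]{AD20}. They quote Theorem~\ref{thm:FK} and, following \cite{FK13}, characterize the case of equality, but their argument can be rearranged to prove the inequality as well. They split $X$ into two halves along a lift of $S$ and use deck transformations to show that each half carries the homology of $X$. A Mayer--Vietoris lemma then shows that $H_*(S;E)\to H_*(X;E)$ is onto, and further arguments show that it is injective in degrees $0$ and $2$.

The present proof makes no use of the homology of $S$. The identity $\chi(K_n)=\chi(S)$ replaces the comparison of $H_*(S;E)$ with $H_*(X;E)$, and to our knowledge this use of it is new. As a result we need no Mayer--Vietoris sequence, determinants, twisted duality, weighted surfaces or reduction to primitive classes. Nor do deck transformations act on homology in the proof of Theorem~\ref{thm:cover}, which is why $E$ need not come from $M$.

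The other ingredients are known. The study of Alexander invariants through pieces of the infinite cyclic cover goes back to Milnor \cite{Mi68} and, for the Thurston norm, to McMullen \cite{Mc02}. Lemma~\ref{lem:surface} is the easiest case of the simplifications of surfaces carried out in \cite{Mc02,Tu02}. The use of non--compactness to control $H_2$, and of a compact subset to compute $H_0$, both occur in \cite{AD20}.

\subsection{Outline of the paper}
Section~\ref{sec:homology} recalls homology with local coefficients and interprets $\deg\Delta_i^\alpha$ as a Betti number of $X$. Both theorems are proved in Section~\ref{sec:proof}.

\medskip
\noindent{\bf Notations and conventions:} The symbols $M$, $\phi$, $X$, $\F$ and $\Lambda$ keep the meanings given above. Surfaces may be disconnected. We triangulate $M$, lift the triangulation to its covers, and work with finite simplicial chains. The hypothesis on $\partial M$ is used only through the standard equality $\chi(M)=\frac12\chi(\partial M)=0$.

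%===========================================
\section{Twisted homology and the infinite cyclic cover}\label{sec:homology}

\subsection{Twisted homology groups}
Let $E$ be a local system of $k$--dimensional $\F$--vector spaces on $X$ (cf.\ \cite[Section~3.H]{Hat02}). A chain with coefficients in $E$ is a finite sum $\sum v_\sigma\sigma$ of oriented simplices, where $v_\sigma$ is a locally constant section of $E$ over $\sigma$. The boundary operator is the usual one, with $v_\sigma$ restricted to the faces of $\sigma$. These restriction maps are isomorphisms.

For a subcomplex $Y\subset X$ we write $H_i(Y)=H_i(Y;E|_Y)$ and $b_i(Y)=\dim_\F H_i(Y)$. We use three standard facts.
\begin{enumerate}
\item[(H1)] If $Y$ is finite, then $\sum_i(-1)^ib_i(Y)=k\chi(Y)$. Indeed, each simplex contributes $k$ to the dimension of its chain group.
\item[(H2)] If $Y\subset Y'$ and every component of $Y'$ meets $Y$, then $H_0(Y)\to H_0(Y')$ is onto. Indeed, a $0$--chain can be moved into $Y$ along edge paths.
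\item[(H3)] If $X$ is the union of subcomplexes $Y_1\subset Y_2\subset\cdots$, then $H_i(X)=\varinjlim H_i(Y_n)$. This holds because chains are finite.
\end{enumerate}
We also need the familiar fact that a connected non--compact manifold carries no top--dimensional cycle, in the following relative form.

\begin{lemma}\label{lem:top}
Let $K\subset X$ be a possibly empty subcomplex such that no component of $X\setminus K$ has compact closure. If $z$ is a $3$--chain and $\partial z$ lies in $K$, then $z$ lies in $K$.
\end{lemma}

\begin{proof}
Suppose that two tetrahedra share a triangle which is not in $K$. The coefficient of $\partial z$ on this triangle is zero, so $z$ vanishes on one of the two tetrahedra if and only if it vanishes on the other. Let $U$ be a component of $X\setminus K$. As $U$ is a connected 3--manifold, any two tetrahedra with interior in $U$ are linked by a sequence of such adjacencies. There are infinitely many of these tetrahedra and $z$ is finite. Hence $z$ vanishes on one of them, and therefore on all of them.
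\end{proof}

\subsection{The twisted Alexander polynomials}
The next lemma is well known (cf.\ \cite[Theorem~2.1]{KL99}).

\begin{lemma}\label{lem:degree}
Let $E$ be the pullback to $X$ of the local system on $M$ defined by $\alpha$. Then the following are equivalent: $\Delta_i^\alpha\neq0$; the $\Lambda$--module $H_i(M;\Lambda^k)$ has rank zero; $b_i(X)<\infty$. When they hold, $\deg\Delta_i^\alpha=b_i(X)$.
\end{lemma}

\begin{proof}
Let $\pi=\pi_1(M)$ act on the universal cover $\widetilde M$ on the right. Then $X=(\widetilde M\times\Z)/\pi$, where $(x,j)g=(xg,j-\phi(g))$. The rule $\sigma\otimes vt^j\mapsto(\sigma,j)\otimes v$ defines an isomorphism of chain complexes over $\F$,
\[
C_*(\widetilde M)\otimes_{\Z[\pi]}\Lambda^k\ \cong\ C_*(\widetilde M\times\Z)\otimes_{\Z[\pi]}\F^k\ =\ C_*(X;E).
\]
Thus $b_i(X)=\dim_\F H_i(M;\Lambda^k)$. Now write the finitely generated module $H_i(M;\Lambda^k)$ as a sum of cyclic modules, and note that $\dim_\F\Lambda/(p)$ equals $\deg p$ for $p\neq0$ and is infinite for $p=0$.
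\end{proof}

%===========================================
\section{Proof of Theorems \ref{thm:FK} and \ref{thm:cover}}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:cover}}
Among the surfaces $S$ dual to $\phi$ with $\chi_-(S)=\tn$, choose one with the fewest components. It is non--empty because $\phi\neq0$. We take the triangulation of $M$ to contain $S$ as a subcomplex. Let $N$ be the result of cutting $M$ along $S$. Its boundary contains two copies of $S$: a copy $S_-$ along which the coorientation of $S$ points into $N$, and a copy $S_+$ along which it points out of $N$.

\begin{lemma}\label{lem:surface}
Every component of $N$ meets both $S_-$ and $S_+$.
\end{lemma}

\begin{proof}
Since $M$ is connected, a component $P$ of $N$ meets at least one of $S_-$ and $S_+$. Suppose that it meets only one, and let $T\subset S$ be the corresponding non--empty union of components. The oriented boundary of $P$ is $\pm T$ modulo $\partial M$, so $[T]=0$ in $H_2(M,\partial M;\Z)$. Then $S\setminus T$ is dual to $\phi$, satisfies $\chi_-(S\setminus T)\leq\chi_-(S)$, and has fewer components than $S$. This contradicts the choice of $S$.
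\end{proof}

The cover $X$ consists of copies $N_j$ of $N$, $j\in\Z$, with the copy of $S_+$ in $N_{j-1}$ glued to the copy of $S_-$ in $N_j$. Call this common surface $S_j$. For $n\geq1$ put
\[
K_n=N_{-n}\cup\dots\cup N_{n-1}.
\]
These finite subcomplexes increase with $n$, and their union is $X$.

\begin{lemma}\label{lem:exhaustion}
For every $n\geq1$ the following hold.
\begin{enumerate}
\item $\chi(K_n)=\chi(S)$.
\item Every component of $K_{n+1}$ meets $K_n$.
\item No component of $X$ or of $X\setminus K_n$ has compact closure.
\end{enumerate}
\end{lemma}

\begin{proof}
The complex $K_n$ contains $2n+1$ lifts of each simplex of $S$ and $2n$ lifts of every other simplex of $M$. Hence $\chi(K_n)=\chi(S)+2n\chi(M)=\chi(S)$.

By Lemma~\ref{lem:surface}, every point of $N_j$ can be joined to $S_j$, and also to $S_{j+1}$, by a path which apart from its endpoints lies in the interior of $N_j$. This gives (2). Concatenating such paths, we can travel from any point of $X$ upwards through all higher blocks, and also downwards through all lower blocks. If the point lies outside $K_n$, then one of these two routes avoids $K_n$. This gives (3).
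\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:cover}}]
By Lemma~\ref{lem:exhaustion}(1) we have $-\chi(K_n)=-\chi(S)\leq\chi_-(S)=\tn$. So (H1), together with $b_3(K_n)\geq 0$, gives
\begin{equation}\label{eq:compact}
b_1(K_n)\ \leq\ k\tn+b_0(K_n)+b_2(K_n).
\end{equation}
It remains to compare each term with its counterpart for $X$.

\emph{Degree $0$.} By Lemma~\ref{lem:exhaustion}(2) and (H2), the maps $H_0(K_n)\to H_0(K_{n+1})$ are onto. The spaces are finite--dimensional, so these maps are isomorphisms for all large $n$. By (H3), $b_0(K_n)=b_0(X)$ for all large $n$. In particular $b_0(X)<\infty$.

\emph{Degrees $2$ and $3$.} By Lemmas~\ref{lem:exhaustion}(3) and~\ref{lem:top}, a $2$--cycle in $K_n$ which bounds in $X$ already bounds in $K_n$. Hence $b_2(K_n)\leq b_2(X)$ for all $n$. The same lemmas, with $K=\emptyset$, give $b_3(X)=0$.

\emph{Degree $1$.} By (H3), any $r$ linearly independent classes in $H_1(X)$ come from $H_1(K_n)$ for all large $n$. Taking $n$ large in \eqref{eq:compact}, we obtain
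\[
r\ \leq\ b_1(K_n)\ \leq\ k\tn+b_0(X)+b_2(X).
\]
This holds for every integer $r$ with $0\leq r\leq b_1(X)$, and the theorem follows.
\end{proof}

\begin{remark}
The only linear algebra in this proof is the counting of dimensions. Theorem~\ref{thm:cover} therefore holds, with the same proof, when $\F$ is a skew field. That is the setting of the bounds in \cite{Co04,Ha05,Tu02,Fr07}.
\end{remark}

\subsection{Proof of Theorem \ref{thm:FK}}

\begin{proof}[{\bf Proof of Theorem \ref{thm:FK}}]
Let $E$ be the local system of Lemma~\ref{lem:degree}. We have $b_1(X)<\infty$ by hypothesis, while $b_0(X)<\infty$ and $b_3(X)=0$ by Theorem~\ref{thm:cover}. Thus $H_i(M;\Lambda^k)$ has rank zero for $i\neq2$, and $\Delta_3^\alpha=1$. The chain modules of $M$ with coefficients in $\Lambda^k$ are free over $\Lambda$, with $k$ generators for each simplex, so
\[
\rank_\Lambda H_2(M;\Lambda^k)=\sum_i(-1)^i\rank_\Lambda H_i(M;\Lambda^k)=k\chi(M)=0.
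\]
By Lemma~\ref{lem:degree}, every $\Delta_i^\alpha$ is therefore non--zero and has degree $b_i(X)<\infty$. Formula \eqref{eq:tau} and Theorem~\ref{thm:cover} now give
\begin{align*}
\deg\tau(M,\phi,\alpha)&=\deg\Delta_1^\alpha-\deg\Delta_0^\alpha-\deg\Delta_2^\alpha\\
&=b_1(X)-b_0(X)-b_2(X)\ \leq\ k\tn.\qedhere
\end{align*}
\end{proof}

%===========================================
\end{document}
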